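\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ts}{\mathtt{s}}
\newcommand{\tc}{\mathtt{c}}

\title{Irreducible triangulations and ternary trees:\\ a short proof of the bijection and of the grid size $11n/27$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fusy found a bijection between ternary trees and irreducible triangulations of the 4-gon, and used it to show that his straight-line drawing of a random such triangulation with $n$ vertices has size $11n/27\times 11n/27$, up to fluctuations of order $\sqrt n$. This article gives short self-contained proofs of both results. The bijection follows from Euler's relation and one deletion--contraction induction, with no use of transversal structures or of lattices of orientations. The grid size follows from a first moment and Azuma's inequality, with no singularity analysis and no computer algebra. We also obtain the exact expected width and sub-Gaussian tails.
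\end{abstract}

\section{Introduction}

An \emph{irreducible triangulation} is a simple plane graph whose outer face is a quadrangle, whose inner faces are triangles, and in which every 3-cycle bounds a face. These graphs carry certain red--blue colorings of their edges, introduced by He~\cite{He} and known as \emph{transversal structures}. Fusy~\cite{Fu} showed that one of these structures, the minimal one, governs a bijection with ternary trees, built on the closure operations of Schaeffer~\cite{Sc}. He also derived from transversal structures a face-counting algorithm for straight-line drawing. His two constructions combine into the main result of~\cite{Fu}: a random irreducible triangulation with $n$ vertices is drawn on a grid of size about $11n/27\times 11n/27$.

The proof in~\cite{Fu} has many stages. It starts from the existence of a transversal structure~\cite{KH}, translates transversal structures into orientations of the angular graph by a sweeping algorithm, applies the lattice theorem for such orientations, and classifies their essential circuits. A further argument on straight paths then produces the tree. The grid size is extracted from systems of algebraic equations, by computer elimination and the quasi-power theorem. Later work has placed parts of this in wider settings. Bouttier and Guitter~\cite{BG} recover the bijection from their decomposition of irreducible maps into geodesic slices. General bijective schemes based on minimal orientations are developed in~\cite{BF,AP}. Bernardi, Fusy and Liang~\cite{BFL} generalize the drawing algorithm and prove planarity by a local criterion. We know of no other proof of the estimate $11n/27$.

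Our proof takes the objects in the opposite order: the tree comes first, and the transversal structure is read off from it. In Section~\ref{sec:bij} we observe that irreducibility is exactly the system of inequalities under which a plane graph has a spanning tree whose external edges, directed counterclockwise, give indegree $\deg(v)-4$ to each vertex $v$. This tree is unique, which proves the bijection (Theorem~\ref{thm:bij}). The underlying fact on spanning trees (Lemma~\ref{lem:tree}) is a planar form of a bijection of Bernardi~\cite{Be}, also studied in the language of break divisors~\cite{ABKS,BW,Yu}. We prove it in full by deletion and contraction, a method used for this purpose by Baker and Wang~\cite{BW}. One count of angles then identifies the minimal transversal structure (Proposition~\ref{prop:min}).

Section~\ref{sec:draw} proves that the drawing is planar (Theorem~\ref{thm:draw}), following the local approach of~\cite{BFL}. Section~\ref{sec:grid} proves the theorem on the grid size (Theorem~\ref{thm:grid}). As in~\cite{Fu}, the width is expressed by counting red edges of the tree. The difficulty is that the color of an edge depends on its whole path to the root. We show that two of the three subtrees at the root cancel each other's color bias, so that the mean is linear up to a \emph{bounded} error. This suffices for concentration, by a martingale that reveals subtree sizes, a device used for Quicksort by McDiarmid and Hayward~\cite{MH}.

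The constructions are all those of~\cite{Fu}, and Lemmas~\ref{lem:angles} and~\ref{lem:width} adapt arguments given there, but no result of that paper is assumed. Besides elementary plane topology, we use only the formula counting ternary forests and Azuma's inequality.

\section{Triangulations and transversal structures: definitions}

\subsection{Irreducible triangulations}

Plane graphs may have loops and multiple edges, and are considered up to orientation-preserving homeomorphism. A \emph{triangulation} $T$ has an outer face bounded by a 4-cycle, inner faces of degree~3, and $n\geq1$ inner vertices. By Euler's relation it has $3n+1$ inner edges and $2n+2$ inner faces. It is \emph{irreducible} if it is simple and each of its 3-cycles bounds a face. It is \emph{rooted} if its outer vertices are named $N,E,S,W$ in clockwise order.

The \emph{core} $G$ of $T$ is the subgraph induced by the inner vertices. Its inner faces, the \emph{core faces}, are the faces of $T$ with no outer vertex. For a set $U$ of inner vertices, $m(U)$ is the number of edges of $T$ with at least one end in $U$, and $e(U)$ is the number with both ends in $U$.

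\begin{lemma}\label{lem:euler}
A triangulation is irreducible if and only if $m(U)\geq 3|U|+1$ for every nonempty set $U$ of inner vertices.
\end{lemma}
\begin{proof}
Let $T$ be irreducible. In the simple plane graph $T-U$ all faces have degree at least~3. The outer face has degree 4, and a face containing a vertex of $U$ has degree at least 4, by irreducibility. By Euler's relation $T-U$ has at most $3(n+4-|U|)-8$ edges, whereas $T$ has $3(n+4)-7$.

Conversely, a cycle of length $k\leq3$ enclosing the vertex set $U$ encloses $3|U|+k-3$ edges. The inequality forces $U=\emptyset$, hence $k=3$, and the cycle bounds a face.
\end{proof}

Taking for $U$ all the inner vertices shows that, in an irreducible triangulation, no inner edge joins two outer vertices.

\subsection{Transversal structures}

Let $T$ be rooted and irreducible. A \emph{transversal edge-partition} colors the inner edges red or blue so that the edges around each inner vertex form four nonempty intervals of alternating colors, the inner edges at $N,S$ are red, and those at $E,W$ are blue. An angle between two inner edges is \emph{unicolored} or \emph{bicolored} according as their colors agree or not.

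A \emph{transversal structure} refines this by giving labels in $\mathbb Z/4$ to the halves of the inner edges, under three rules:
\begin{itemize}
\item the two halves of an edge have labels that differ by 2;
\item clockwise around an inner vertex, the labels form four nonempty intervals $0,1,2,3$;
\item the labels at $S,W,N,E$ are respectively $0,1,2,3$.
\end{itemize}
The labels $0,1,2,3$ are read as outgoing red, outgoing blue, ingoing red, ingoing blue. The colors determine the labels, by propagation from the outer vertices.

\begin{lemma}\label{lem:angles}
In a transversal edge-partition, each core face has exactly one unicolored angle. In every other inner face, the angles at inner vertices are bicolored.
\end{lemma}
\begin{proof}
There are $4n$ bicolored angles at inner vertices. Each of the four inner faces with an outer edge contains at most one of them. Each of the other $2n-2$ inner faces contains at most two, by parity. As $4+2(2n-2)=4n$, all these bounds are attained.
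\end{proof}

A \emph{right alternating 4-cycle} is a 4-cycle $\cC$ of alternately red and blue edges such that, at each vertex $v$ of $\cC$, all edges inside $\cC$ have the color of the edge by which $\cC$ leaves $v$ when traversed counterclockwise. As in~\cite{Fu}, a transversal edge-partition or structure with no such cycle is called \emph{minimal}.

\section{Bijection with ternary trees}\label{sec:bij}

\subsection{Spanning trees with prescribed indegrees}

In this subsection $G$ is any plane graph, not assumed connected, with vertex set $V\neq\emptyset$. Given a spanning tree $\tau$, call the edges not in $\tau$ \emph{external}, and direct each of them counterclockwise along the cycle it forms with $\tau$. Let $d_\tau(v)$ be the number of external edges with head $v$.

For $U\subseteq V$ and $d:V\to\mathbb Z$, put $g(U)=e(U)-|U|+1$ and $d(U)=\sum_{v\in U}d(v)$. The function $d$ is \emph{feasible} if $d(U)\geq g(U)$ for all nonempty $U$, with equality for $U=V$.

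\begin{lemma}\label{lem:tree}
The mapping $\tau\mapsto d_\tau$ is a bijection from the spanning trees of $G$ to the feasible functions.
\end{lemma}
\begin{proof}
At most $|U|-1$ edges of $\tau$ have both ends in $U$, so
\begin{equation}\label{eq:enter}
d_\tau(U)\geq g(U)+\#\{\text{external edges entering $U$ from outside}\},
\end{equation}
with equality when $\tau$ is connected on $U$. Thus $d_\tau$ is feasible. We show by induction on the number of edges that a feasible $d$ has exactly one preimage. If there is no edge, then $d\geq0$ and $d(V)=1-|V|$, so $G$ is a single vertex and the claim holds.

Otherwise, take an edge $a$ that has the outer face on its right when traversed from $u$ to $v$. Every counterclockwise cycle through $a$ traverses it in this direction. A \emph{barrier} for $d$ is a set $U$ with $v\in U$, $u\notin U$ and $d(U)=g(U)$. We claim that
\[
a\in\tau\iff d_\tau\text{ has a barrier}.
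\]
If $a\notin\tau$, then $a$ is directed from $u$ to $v$, and~\eqref{eq:enter} excludes a barrier. If $a\in\tau$, let $U$ be the component of $v$ in $\tau-a$. The cycle of an external edge with exactly one end in $U$ enters $U$ along $a$, so this external edge leaves $U$. Hence $U$ is a barrier.

Suppose that $d$ has no barrier. Its preimages avoid $a$, so they are the preimages of $d-\mathbf 1_v$ in $G-a$. This function is feasible on $G-a$, and induction applies.

Suppose that $d$ has a barrier $U$. Its preimages contain $a$. Contract $a$ and give the value $d(u)+d(v)$ to the merged vertex. The resulting function is feasible, because $g$ is unchanged on sets containing both or neither of $u,v$. By induction there is exactly one tree $\tau$ containing $a$ such that $d_\tau$ agrees with $d$ outside $\{u,v\}$ and has the same sum on $\{u,v\}$. Now $d_\tau(U)\geq g(U)=d(U)$ gives $d_\tau(v)\geq d(v)$. The same argument with a barrier for $d_\tau$ gives $d(v)\geq d_\tau(v)$. Hence $d_\tau=d$.
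\end{proof}

\subsection{The closure mapping}

A \emph{ternary tree} $A$ is a plane tree with $n\geq1$ \emph{nodes}, each carrying four half-edges. Some half-edges are paired into the $n-1$ \emph{closed edges}; the remaining $2n+2$ dangle and are called \emph{stems}. Walk around $A$ with the outer face on the right, writing $\ts$ for each stem and $\tc$ for each side of a closed edge. This gives the cyclic \emph{contour word}, in which $\#\ts-\#\tc=4$.

A \emph{local closure} takes a factor $\ts\tc\tc$ and extends its stem to the end of the second side, where a new half-edge is created. This encloses a triangle and replaces the factor by $\tc$. Two such factors never overlap, so local closures commute. Performing them as long as possible gives the \emph{partial closure}. Its contour word has no factor $\tc\tc$ and still satisfies $\#\ts-\#\tc=4$. It therefore has exactly four factors $\ts\ts$, which cut the stems into four groups. Surround the figure by a 4-cycle and attach each group to one of its vertices. The resulting triangulation is the \emph{closure} of $A$.

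\begin{theorem}[bijection]\label{thm:bij}
For $n\geq1$, the closure is a bijection from ternary trees with $n$ nodes to irreducible triangulations with $n$ inner vertices.
\end{theorem}
\begin{proof}
For a triangulation $T$, define $d(v)=\deg_T(v)-4$ on the core $G$. The degrees in $U$ add up to $m(U)+e(U)$, so
\[
d(U)-g(U)=m(U)-3|U|-1.
\]
By Lemma~\ref{lem:euler}, \emph{$T$ is irreducible if and only if $d$ is feasible on $G$}. (Equality for $U=V$ holds because $T$ has only $3n+1$ inner edges.)

Suppose that $T$ is the closure of $A$. The closed edges of $A$ form a spanning tree $\tau$ of $G$. An edge created by a local closure, directed away from its stem, has the outer face on its right at that moment, so it runs counterclockwise along its cycle. Hence $d_\tau(v)$ counts the half-edges added at $v$, that is, $d_\tau=d$. By Lemma~\ref{lem:tree}, $T$ is irreducible and determines $\tau$. It then determines $A$, which is obtained by deleting the outer vertices with their half-edges, and the head half of each external edge.

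Conversely, let $T$ be irreducible, and let $\tau$ be the tree with $d_\tau=d$. The deletions just described leave four half-edges at each inner vertex, so they give a ternary tree $A$. Let $F$ be the figure obtained by deleting only the outer vertices with their half-edges. Going around $F$, the non-core faces of $T$ give factors $\ts\tc\ts$, whose stems lead to the same outer vertex, and factors $\ts\ts$, whose stems lead to consecutive ones. So $F$ admits no local closure, and the last step of the closure turns $F$ into $T$.

It remains to pass from $F$ to $A$ by undoing local closures. While the figure has an inner face, the edges separating the outer face from inner faces contain a cycle, hence an external edge. This edge has the outer face on its right and a triangle on its left. Deleting its head half therefore undoes a local closure.
\end{proof}

\subsection{The minimal transversal structure}

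A \emph{labelling} of a ternary tree gives its half-edges labels in $\mathbb Z/4$ that increase by 1 clockwise around each node and differ by 2 along each closed edge. There are four labellings. Edges with even labels are red, the others blue.

Give each letter of the contour word the label of its initial half-edge. A letter $\ts$ of label $i$ is followed by label $i-1$, and a letter $\tc$ of label $i$ by label $i+1$. A factor $\ts\tc\tc$ thus has labels $i,i-1,i$, and closing it preserves this rule. Give the new half-edge the label $i+2$. Then
\begin{equation}\label{eq:insert}
\text{each new half-edge is inserted just before one of the same label, in clockwise order.}
\end{equation}
In the partial closure, the stems of a group share one label, and the four groups have labels $0,1,2,3$ in clockwise order. Naming their outer vertices $N,E,S,W$ yields a rooted triangulation with a transversal structure. The four labellings give the four rootings, so labelled ternary trees are in bijection with rooted irreducible triangulations. A rooted triangulation has no nontrivial symmetry, and marking one of the $2n+2$ stems gives the following.

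\begin{corollary}[rooted version]\label{cor:rooted}
The closure induces a bijection between pairs (ternary tree with $n$ nodes and a marked stem, label of this stem) and pairs (rooted irreducible triangulation with $n$ inner vertices, element of $\{1,\dots,2n+2\}$).
\end{corollary}

By~\eqref{eq:insert}, the half-edges of the tree are the last ones of their intervals in clockwise order. Keeping only these half-edges is the \emph{opening} of~\cite{Fu}. The next statement shows that opening the minimal structure inverts the closure.

\begin{proposition}\label{prop:min}
A rooted irreducible triangulation has exactly one minimal transversal edge-partition, namely the one produced by the closure.
\end{proposition}
\begin{proof}
Suppose that the closure produces a right alternating 4-cycle $\cC$. It lies in the core, as both colors occur at each of its vertices. Its last created edge runs counterclockwise along $\cC$. By~\eqref{eq:insert}, the angle on the left of this edge at its head is unicolored, which contradicts the definition of $\cC$.

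Now take any minimal transversal edge-partition. Traverse each core face counterclockwise, and call \emph{exit} the directed side that ends at the unicolored angle (Lemma~\ref{lem:angles}). We claim that repeatedly crossing exits always leads out of the core faces.

Two faces cannot have the same edge as exit, since their other four sides would form a right alternating 4-cycle. So if the claim fails, there is a simple closed curve $\gamma$ that runs through core faces, leaving each by its exit and entering it by another side. The unicolored angle of every crossed face is on the left of $\gamma$. Let $\gamma$ enclose $\nu$ vertices, $\epsilon$ whole edges and $\phi$ whole faces. Let $p$ crossed faces have one angle inside $\gamma$, and $q$ have two. Euler's relation, applied to the dual graph, gives $\nu-\epsilon+\phi=1$, and $2\epsilon=3\phi+q$. Hence, of the $p+2q$ angles inside $\gamma$ in crossed faces, exactly $4\nu-2\phi=2q+4$ are bicolored, and $p-4$ are unicolored. This number would be $p+q$ if $\gamma$ ran counterclockwise. So $\gamma$ runs clockwise, and $p=4$.

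The uncrossed sides of these four faces form a closed walk $\cC$ along the left of $\gamma$. At a vertex of $\cC$ one meets in turn the arriving edge, one or more exits, and the departing edge. The angles between them are all unicolored except the last. So $\cC$ alternates in color, and is a 4-cycle because $T$ is simple. Its interior consists of the faces crossed or enclosed by $\gamma$, since their union is bounded only by edges of $\cC$. Thus $\cC$ is traversed clockwise, and the edges inside it at each vertex have the color of the arriving edge. It is a right alternating 4-cycle, and this contradiction proves the claim.

The exits therefore form a spanning tree of the dual of $G$, directed toward the outer face, as in Temperley's correspondence~\cite{KPW}. The other edges of $G$ form a spanning tree $\tau$. The cycle formed by $\tau$ and the exit of a face encloses this face, so the exits are the external edges with their counterclockwise directions. By Lemma~\ref{lem:angles}, $d_\tau(v)$ is the number of unicolored angles at $v$, which is $\deg_T(v)-4$. By Lemma~\ref{lem:tree} this determines $\tau$, hence the unicolored angles, hence the colors.
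\end{proof}

\section{Application to straight-line drawing}\label{sec:draw}

\subsection{Face-counting algorithm}

Let $T$ have any transversal structure. The \emph{red map} $T_r$ consists of the red edges and the outer edges, the latter directed from $S$ to $N$. It is acyclic. Indeed a directed cycle would avoid the outer vertices. If it had length $k$ and enclosed $\nu$ vertices, it would enclose $2\nu+k-2$ core faces. Counting the bicolored angles inside it by faces and by vertices would give $2(2\nu+k-2)=4\nu+2k$, which is false.

The \emph{separating path} $P(v)$ of a vertex $v$ is the directed path of $T_r$ from $S$ to $N$ through $v$ that uses rightmost ingoing edges before $v$ and leftmost outgoing edges after $v$. The abscissa $x(v)$ is the number of inner faces of $T_r$ on the left of $P(v)$. The blue map, directed from $W$ to $E$, and its separating paths are defined in the same way. The ordinate $y(v)$ is the number of inner faces of the blue map on the right of the blue path of $v$.

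The algorithm \textsc{TransversalDraw} of~\cite{Fu} places each vertex $v$ at $(x(v),y(v))$ and draws the edges as segments. The vertices $S,W,N,E$ go to the corners $(0,0),(0,h),(w,h),(w,0)$, where $w$ and $h$ count the inner faces of the red and blue maps. Euler's relation gives $w+h=n+3$. The \emph{compact} version then deletes the unoccupied grid lines, leaving a grid of size $w_c\times h_c$.

Call an edge of $T_r$ \emph{vertical} if it is both leftmost outgoing at its tail and rightmost ingoing at its head. The vertical edges form disjoint paths.

\begin{lemma}\label{lem:mono}
The abscissa increases weakly along edges of $T_r$ and strictly along blue edges. Two vertices have the same abscissa if and only if they are joined by a path of vertical edges.
\end{lemma}
\begin{proof}
For an edge $a$ of $T_r$, let $P(a)$ be the path from $S$ to $N$ through $a$ that uses rightmost ingoing edges before $a$ and leftmost outgoing edges after $a$. Every $P(v)$ is of this form. By acyclicity, two such paths $P(a),P(a')$ visit their common vertices in the same order, so they differ by a sequence of lenses.

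If $P(a)$ is the left side of a lens, its last edge there is not rightmost ingoing, so $a$ occurs in this lens or earlier. If it is the right side, then likewise $a$ occurs in this lens or later. So $P(a)$ cannot be the left side of one lens and the right side of a later one, and neither can $P(a')$. Hence one path stays weakly left of the other. Thus the paths are totally ordered from left to right, and distinct paths have different numbers of faces on their left.

Let $a$ go from $u$ to $v$. The path $P(u)$ equals $P(a)$ if $a$ is leftmost outgoing, and otherwise branches off to its left at $u$. Symmetrically, $P(v)$ equals $P(a)$ if $a$ is rightmost ingoing, and otherwise lies to its right. So $x(u)\leq x(v)$, with equality exactly when $a$ is vertical. Two vertices of equal abscissa have the same separating path, and $x$ is constant on the part of it between them. This proves the second assertion. Finally, a blue edge from $u$ to $v$ lies in a face of $T_r$ that is right of $P(u)$ and left of $P(v)$, so $x(u)<x(v)$.
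\end{proof}

\subsection{Planarity}

\begin{theorem}\label{thm:draw}
Both versions of the algorithm give a planar straight-line drawing of $T$. Red edges point strictly up and weakly right, and blue edges point strictly right and weakly down.
\end{theorem}
\begin{proof}
The directions follow from Lemma~\ref{lem:mono} and its analogue for the blue map, and they survive the deletion of empty lines. So the half-edges of labels $0,1,2,3$ point into four half-open quadrants, in clockwise order. By Lemma~\ref{lem:angles} every inner face has a bicolored angle. Its sides point into consecutive quadrants, so it is drawn with measure strictly between $0$ and $\pi$. Every inner face is therefore drawn as a nondegenerate triangle with the correct orientation.

Extend the drawing linearly on each face, to a map from the disc to the rectangle. This map is a homeomorphism on the boundary. By the winding number, each point of the rectangle lying on no segment is covered exactly once. The map is also open in the interior of the disc: the two triangles at an inner edge lie on opposite sides of it, and the triangles at an inner vertex turn all the way around it. So interior points go to interior points, and two of them with the same image would give an open set covered twice. The map is thus injective.
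\end{proof}

\section{Analysis of the grid size}\label{sec:grid}

From now on the algorithms use the minimal transversal structure; they are then called \textsc{Draw} and \textsc{CompactDraw} in~\cite{Fu}.

\begin{theorem}\label{thm:grid}
Let $T$ be a uniformly random rooted irreducible triangulation with $n$ inner vertices. Then
\[
\EE w=\EE h=\frac{n+3}2,\qquad
\EE w_c=\EE h_c=\frac{n+3}2-\frac{5(n-1)(n-2)(n-3)}{6(3n-1)(3n-2)}.
\]
Let $X$ be $w$ or $h$ with $\mu=1/2$, or let $X$ be $w_c$ or $h_c$ with $\mu=11/27$. There are absolute constants $\alpha,\beta>0$ such that, for all $n\geq1$, $t\geq0$ and $k$,
\[
\PP\big(|X-\mu n|\geq t\sqrt n\big)\leq \alpha\exp(-\beta t^2)
\qquad\text{and}\qquad
\PP(X=k)\leq\frac{\alpha}{\sqrt n}.
\]
\end{theorem}

The two bounds say that the fluctuations are of order exactly $\sqrt n$. With $t=\varepsilon\sqrt n$, the first shows that a deviation of $\varepsilon n$ is exponentially unlikely. Rotating the root exchanges widths and heights, so we treat only the widths.

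\subsection{Reduction to parameters of ternary trees}

A closed edge of a ternary tree is \emph{internal} if, at each of its ends, the next half-edge in clockwise order is not a stem. Let $R$ be the number of red closed edges, and $I$ the number of red internal edges.

\begin{lemma}\label{lem:width}
If $T$ is the closure of a labelled ternary tree, then $w=n+1-R$ and $w_c=w-I$.
\end{lemma}
\begin{proof}
The tree has $2n$ red half-edges, so $T_r$ has $2n-R+4$ edges, and $w=n+1-R$ by Euler's relation. Among these edges $n+3$ are leftmost outgoing and $n+3$ are rightmost ingoing. If $J$ of them are neither, then $R+2+J$ are vertical. By Lemma~\ref{lem:mono} there are $n+4-(R+2+J)=w+1-J$ distinct abscissas, so $w_c=w-J$.

The edges counted by $J$ are the red inner edges that are not first in their clockwise interval at any inner endpoint. By~\eqref{eq:insert}, this means that a half-edge was inserted just before them at each such endpoint. This never happens before the half-edge of a stem. For a closed edge $uv$ of the tree, it happens at $v$ exactly when the side from $u$ to $v$ is the last letter of a factor $\ts\tc\tc$ that gets closed.

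If this side is preceded by $\ts$ in the contour word of the tree, it remains so until it disappears, and it is never such a last letter. If it is preceded by $\tc$, it also remains so. As no factor $\tc\tc$ survives, it must then disappear, and can do so only as a last letter. The preceding letter corresponds to the half-edge following $uv$ clockwise around $u$. Applying this to both sides of each edge gives $J=I$.
\end{proof}

\subsection{Expectations}

A \emph{planted tree} is a ternary tree with a marked stem, its root. Each node has three subtrees, ordered clockwise after the half-edge toward the root. A subtree is either empty (a stem) or is itself planted, once its attaching edge is cut. The \emph{profile} of a node is the triple of sizes of its subtrees, where size means number of nodes. By Corollary~\ref{cor:rooted}, we may study $R$ and $I$ on a uniform planted tree of size $n$ whose root has an independent uniform color.

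By Lagrange inversion (see~\cite{FS}), the number of sequences of $k$ possibly empty planted trees of total size $j$ is
\[
f(k,j)=\frac{k\,(3j+k-1)!}{j!\,(2j+k)!}.
\]
A directed internal edge and the closed edges following it at its two ends span four nodes, with ten other half-edges. So $f(10,n-4)$ ternary trees of size $n$ have a marked directed internal edge (none if $n<4$), and each can be planted in $2n+2$ ways. Dividing by 2 for the direction and by 2 for the color, we get
\begin{equation}\label{eq:means}
\EE R=\frac{n-1}2,\qquad
\EE I=\frac{(2n+2)f(10,n-4)}{4f(1,n)}=\frac{5(n-1)(n-2)(n-3)}{6(3n-1)(3n-2)}.
\end{equation}
This proves the formulas for the expectations in Theorem~\ref{thm:grid}.

\begin{lemma}\label{lem:bias}
Conditionally on either color of the root, $\EE R=n/2+O(1)$ and $\EE I=5n/54+O(1)$.
\end{lemma}
\begin{proof}
Let $Y$ be $R$ or $I$, and let $Y'$ be its blue analogue. Let $\delta_n$ be the mean of $Y-Y'$ given a red root, with $\delta_0=0$. For a blue root the mean is $-\delta_n$. By~\eqref{eq:means} it suffices to bound $\delta_n$.

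Cutting the three subtrees off the top node changes $Y-Y'$ by at most 6, since each cut affects at most two edges. Given the profile $(n_1,n_2,n_3)$ of this node, the subtrees are uniform, with root colors blue, red, blue. Hence
\[
|\delta_n+\EE\delta_{n_1}-\EE\delta_{n_2}+\EE\delta_{n_3}|\leq6.
\]
The sizes $n_2$ and $n_3$ have the same law, so their terms cancel. Moreover
\[
\PP(n_1=0)=\frac{f(2,n-1)}{f(3,n-1)}=\frac{2(2n+1)}{3(3n-1)}>\frac49 .
\]
Thus $|\delta_n|\leq 6+\frac59\max_{j<n}|\delta_j|$, and $|\delta_n|\leq 27/2$ by induction.
\end{proof}

For the lower bound on the fluctuations we need a third parameter, the number $M$ of nodes with profile $(0,1,0)$ or $(0,0,1)$. Removing the subtree at such a node shows that, for $n\geq2$ and either root color,
\begin{equation}\label{eq:M}
\EE M=\frac{2(2n-3)f(1,n-2)}{f(1,n)}=\frac{64}{729}\,n+O(1).
\end{equation}

\subsection{Concentration}

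We use Azuma's inequality~\cite{Az}: if $Z_0,\dots,Z_n$ is a martingale with $|Z_j-Z_{j-1}|\leq B$, then $\PP(|Z_n-Z_0|\geq t\sqrt n)\leq2\exp(-t^2/(2B^2))$.

\begin{lemma}\label{lem:azuma}
Let $(Y,\lambda)$ be $(R,1/2)$, $(I,5/54)$ or $(M,64/729)$. Then $\PP(|Y-\lambda n|\geq t\sqrt n)\leq\alpha\exp(-\beta t^2)$ for some absolute constants $\alpha,\beta>0$.
\end{lemma}
\begin{proof}
Charge each closed edge to its end farther from the root. Then $Y=\sum_v\xi(v)$, where $\xi(v)\in\{0,1\}$ is determined by the root color and the profiles of $v$ and its ancestors. The sum of $\xi$ over a subtree differs by at most 2 from the value of $Y$ on this subtree planted on its own.

Reveal the root color, and then the profiles of the nodes in depth-first order. Let $Z_j$ be the conditional mean of $Y$ after $j$ profiles. At each stage the unexplored subtrees are independent and uniform, with known sizes and root colors. So $Z_j$ is the sum of $\xi$ over the explored nodes, plus one term for each unexplored subtree. This term does not change until the subtree is entered. For a subtree of size $k$ it equals $\lambda k+O(1)$, by Lemma~\ref{lem:bias} and~\eqref{eq:M}.

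Revealing the profile of $v$ replaces one such term by $\xi(v)$ and at most three terms, for subtrees of total size $k-1$. The increments of the martingale $Z_j$ are therefore bounded by an absolute constant. Since $Z_0=\lambda n+O(1)$ and $Z_n=Y$, Azuma's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
The expectations are given by Lemma~\ref{lem:width} and~\eqref{eq:means}. The tail bounds follow from Lemmas~\ref{lem:width} and~\ref{lem:azuma}, since $1-\frac12-\frac5{54}=\frac{11}{27}$.

For the last bound, take a node counted by $M$ and move its only child between the second and third positions. This changes the color of one closed edge, so it changes $R$ by 1. It leaves $I$ unchanged, because neither this edge nor the edge above the node is internal, before or after the move. The $M$ moves act on disjoint subtrees and commute. Conditionally on the orbit of the tree under these moves, each of $w$ and $w_c$ is thus a constant plus a $\mathrm{Binomial}(M,1/2)$ variable, and takes any given value with probability $O((M+1)^{-1/2})$. By Lemma~\ref{lem:azuma}, $M\geq n/20$ except with exponentially small probability.
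\end{proof}

\section{Conclusion}

The bijection between ternary trees and irreducible triangulations rests on a single identity, $d(U)-g(U)=m(U)-3|U|-1$, which turns irreducibility into the existence of a unique spanning tree. The existence of transversal structures comes out as a consequence. The constant $11/27$ then comes from counting one four-node pattern, and its concentration from the boundedness of the color bias.

We have not revisited the other results of~\cite{Fu}, such as the lattice structure, the running times, and the Gaussian limit laws for $R$ and $I$ that the quasi-power theorem provides along the way. None of them is needed for Theorems~\ref{thm:bij}--\ref{thm:grid}.

\end{document}
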